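\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A hidden integral and the splitting of metrics without conjugate points that are products outside a tube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a simply connected noncompact manifold of dimension at least two. We consider complete metrics without conjugate points on $N\times\R$ that coincide with a product metric outside a tube $K\times\R$, where $K$ is compact. We show that the vertical momentum extends to an integral of the geodesic flow, and use this integral to prove that the metric is a product everywhere. No periodicity or curvature bound is assumed in the tube. This extends a theorem of Croke and Kleiner from compact sets to infinite tubes. As an application we settle the case left open in Croke's work on scattering rigidity with trapped geodesics: the product of a circle and a ball in an arbitrary Hadamard manifold of dimension at least two is scattering rigid.
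\end{abstract}

\section{Product exteriors.}
\subsection{Definition and examples.}

Let $X$ be a smooth, connected, complete Riemannian manifold of dimension $n\ge 3$. A \emph{product exterior} in $X$ is a closed domain $E\subset X$ with smooth boundary which is isometric to $U\times\R$, where
\begin{itemize}
\item $U$ is a connected, complete, noncompact Riemannian manifold with boundary, and
\item $\partial U$ is compact and nonempty.
\end{itemize}
We write points of $E$ as $(y,t)$, denote the interior of $E$ by $E^\circ$, and call the vectors $\pm\partial_t$ \emph{vertical}. Geodesics are parameterized by arc length.

\begin{example}\label{ex:tube}
Suppose a complete metric on $N\times\R$, with $N$ noncompact, has the form $h+dt^2$ outside $K\times\R$, where $K$ is compact. Enlarge $K$ to a smooth compact domain, and let $U$ be the closure of an unbounded component of its complement. Then $U\times\R$ is a product exterior.
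\end{example}

Recall that a point $p$ is a \emph{pole} if all geodesic segments starting at $p$ are shortest, or equivalently if $\exp_p$ is a diffeomorphism. Poles form a closed set. In a simply connected complete manifold without conjugate points, every point is a pole.

Except where another setting is specified, we assume that \emph{$E$ is a product exterior all of whose points are poles}.

We put $r(y,t)=d_U(y,\partial U)$ on $E$, and $r=0$ on $X\setminus E$. For $R\ge0$ the set $\{y\in U\mid d_U(y,\partial U)\le R\}$ is compact; its diameter in $U$ is denoted by $d_R$.

\subsection{The height function.}

\begin{lemma}
The coordinate $t$ extends to a $1$-Lipschitz function $b:X\to\R$.
\end{lemma}

\begin{proof}
Let $p=(y,t)$ and $q=(y',t')$ lie in $E^\circ$, with $t'\ge t$. The vertical segment from $p$ to $(y,t'+s)$ is shortest, so
$$t'-t+s\le d(p,q)+\sqrt{s^2+d_U(y,y')^2}.$$
Letting $s\to\infty$ gives $t'-t\le d(p,q)$. Thus $b(x)=\inf_{p\in E}\,(t(p)+d(p,x))$ is the required extension.
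\end{proof}

Functions on $X$ will also be regarded as functions on the unit tangent bundle $SX$, and a dot denotes the derivative along the geodesic flow. The derivative $\dot b$ exists at almost every point of every geodesic and satisfies $|\dot b|\le1$. By Rademacher's theorem, $\dot b(v)=db(v)$ over almost every point of $X$.

Suppose that a geodesic segment of length $\ell$ has both ends in $E\cap\{r\le R\}$. Let $\Delta t$ be the increment of $t$, and choose $\epsilon=\pm1$ with $\epsilon\Delta t=|\Delta t|$. The segment is shortest, so $\ell^2\le(\Delta t)^2+d_R^2$. Consequently,
\begin{equation}\label{excess}
\int_0^\ell(1-\epsilon\dot b)\,ds=\ell-|\Delta t|\le \frac{d_R^2}{\ell}.
\end{equation}
The integrand is nonnegative. This elementary inequality will give us all the control we need inside the tube.

\section{The integral of the geodesic flow.}
\subsection{Almost all geodesics escape.}

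Let $\Omega\subset SX$ consist of the vectors whose geodesics have a nonvertical velocity at some point of $E^\circ$. This set is open, and is invariant under the geodesic flow and under $v\mapsto-v$.

\begin{proposition}\label{prop:escape}
We have $r(\gamma_v(s))\to\infty$ as $s\to\pm\infty$, locally uniformly in $v\in\Omega$.
\end{proposition}

\begin{proof}
It suffices to consider $s\to+\infty$ and nonvertical vectors over $E^\circ$. These vectors form a connected set, because $n\ge3$. Fix one of them, $v_0$, and a number $R>r(v_0)$. There is $\delta>0$ such that for all $v$ near $v_0$ we have $|dt(v)|\le1-\delta$ and $\gamma_v([0,\delta])\subset E^\circ$.

If $s\ge\delta$ and $\gamma_v(s)\in E\cap\{r\le R\}$, then \eqref{excess} gives $\delta^2\le d_R^2/s$. Hence, after a time independent of $v$ near $v_0$, the geodesic stays in one of the disjoint open sets $X\setminus E$ and $\{r>R\}$. Which alternative occurs does not depend on $R$, and is locally constant in $v$. It is therefore the same for all $v$. The second alternative occurs for a ray in $U\times\{0\}$ that realizes the distance from $\partial U$.
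\end{proof}

\begin{proposition}\label{prop:full}
If $v\in SX\setminus\Omega$, then $b\circ\gamma_v$ is affine with slope $\pm1$. There are at most two such vectors at each point, so $\Omega$ has full Liouville measure.
\end{proposition}

\begin{proof}
The claim is clear over $E^\circ$, so let $x\notin E^\circ$. Denote by $Z$ the set of $v\in S_xX$ for which $b\circ\gamma_v$ is affine with slope $\pm1$. If $v,v'$ both give slope $1$, the broken geodesic from $\gamma_v(-1)$ through $x$ to $\gamma_{v'}(1)$ is shortest, so $v=v'$. Thus $Z$ has at most two elements.

The set $\Omega_x=\Omega\cap S_xX$ is open. It is nonempty, since $x$ can be joined to a point of $E^\circ$, and a vertical geodesic in $E^\circ$ never leaves $E^\circ$. Let $v_k\in\Omega_x$ converge to $v\notin\Omega_x$. Then $r\circ\gamma_v\equiv0$. The component of $\{s\mid r(\gamma_{v_k}(s))<1\}$ containing $0$ is a bounded interval by Proposition \ref{prop:escape}, and its endpoints tend to $\pm\infty$. Applying \eqref{excess} on these intervals and passing to the limit, we obtain $v\in Z$.

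So the boundary of $\Omega_x$ lies in $Z$. Since $S_xX\setminus Z$ is connected, it is contained in $\Omega_x$.
\end{proof}

\begin{remark}
For manifolds with the scattering data of a nonpositively curved solid torus, the analogue of Proposition \ref{prop:full} is the main step of \cite{Croke2014}. It is proved there by means of Busemann functions.
\end{remark}

\subsection{Conservation of the vertical momentum.}

While a geodesic stays in $E^\circ$, the quantity $dt(\dot\gamma)$ is constant. For $v\in\Omega$ it therefore takes a constant value $J_-(v)$ in the distant past, and a constant value $J_+(v)$ in the distant future.

\begin{theorem}\label{thm:integral}
We have $J_-=J_+$. Their common value is a smooth integral $J:\Omega\to(-1,1)$ of the geodesic flow. It satisfies $J(-v)=-J(v)$, and $J=dt$ over $\{r>d_0\}$.
\end{theorem}

\begin{proof}
Choose $s_0$ such that $\gamma(s)=\gamma_v(s)$ lies in $E^\circ$ for $|s|\ge s_0$. Join $\gamma(-s_0)$ to $\gamma(s_0)$ by a path in $E$, of length $c$ say, and translate this path vertically by $a\in\R$. Join the ends of the translated path to $\gamma(-s_0-s)$ and $\gamma(s_0+s)$ by curves of constant slope lying over the projections of $\gamma$ to $U$. As $s\to\infty$, these two curves have lengths
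$$\sqrt{(1-J_\mp^2)s^2+(J_\mp s\pm a)^2}=s\pm aJ_\mp+o(1).$$
Since $\gamma$ is shortest, we obtain $2s_0\le c+a(J_--J_+)$. This holds for all $a$, so $J_-=J_+$.

Smoothness follows from the local uniformity in Proposition \ref{prop:escape}. Oddness is clear, and $|J|<1$ because $\gamma$ is nowhere vertical in $E^\circ$.

Finally, a geodesic arc in $E$ with both ends on $\partial E$ cannot reach $\{r>d_0\}$. Otherwise its projection to $U$ would be longer than $d_0$, and the arc would not be shortest. Hence a geodesic through a point of $\{r>d_0\}$ stays in $E^\circ$ in at least one direction of time, and $J=dt$ at that point.
\end{proof}

\subsection{The symmetry generated by the integral.}\label{sec:symmetry}

Identify $TX$ with $T^*X$. On the cone $\hat\Omega=\R_{>0}\cdot\Omega$, extend $J$ homogeneously with degree $0$, and put
$$H(p)=|p|,\qquad P=HJ.$$
The Hamiltonian vector field of $P$ commutes with the geodesic flow. Over $\{r>d_0\}$ it generates the vertical translations. Every point of $\hat\Omega$ is carried into that region by the geodesic flow, so the vector field is complete.

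We denote its flow by $\sigma_a$. It preserves $\Omega$, the integral $J$, and the Liouville measure $\lambda$ on $\Omega$. It commutes with the geodesic flow and, as the translations do, with $v\mapsto-v$. We do not yet know that $\sigma_a$ is induced by a transformation of $X$.

Fix a number $R>d_0$ and smooth functions $\chi_0,\chi:X\to[0,1]$, independent of $t$ on $E$, such that
$$\chi_0=1\text{ on }\{r\le d_0\},\qquad \chi=1\text{ near }\operatorname{supp}\chi_0,\qquad \chi=0\text{ on }\{r\ge R\}.$$
Both functions are $\sigma$-invariant, because $\sigma_a$ acts by translations over $\{r>d_0\}$ and preserves the complement of this region. Define smooth functions on $\Omega$ by
$$\Theta_-(v)=\lim_{s\to-\infty}\bigl(t(\gamma_v(s))-sJ(v)\bigr),\qquad \Theta=\chi_0\Theta_-+(1-\chi_0)\,t.$$
Then $\Theta\circ\sigma_a=\Theta+a$, and
\begin{equation}\label{psi}
(b-\Theta)(v)=\chi_0(v)\int_{-\infty}^0(\dot b-J)(\dot\gamma_v(s))\,ds.
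\end{equation}

It follows that $Q=\Omega/\sigma$ is a manifold, that $\Omega\cong Q\times\R$ with $\Theta$ as the second coordinate, and that $d\lambda=dq\,d\Theta$ for a smooth positive measure $dq$. The geodesic flow and the map $v\mapsto-v$ descend to $Q$ and preserve $dq$. The functions $J$, $\chi$ and $\dot\Theta$ descend as well.

\section{The splitting theorem and scattering rigidity of solid tori.}

Every sufficiently small compactly supported perturbation of the hyperbolic metric on $H^{n-1}$ is free of conjugate points. Multiplying by $\R$, we obtain many perturbations of $H^{n-1}\times\R$ that are supported in a tube and have no conjugate points. All of them are products.

\medskip
\noindent{\bf Question.} {\it Can one change a product metric inside a tube so that it ceases to be a product, without creating conjugate points?}
\medskip

Our main result says that one cannot.

\begin{theorem}\label{thm:main}
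Let $X$ be a complete Riemannian manifold of dimension $n\ge3$ with a product exterior $E=U\times\R$. Suppose that $X$ is simply connected and has no conjugate points, or, more generally, that all points of $E$ are poles. Then the product structure of $E$ extends to an isometric splitting
$$X=N'\times\R,$$
where $N'$ is the union of $U$ and a compact set.
\end{theorem}

\begin{corollary}\label{cor:circle}
Let $N$ be a simply connected noncompact manifold of dimension at least two. A complete metric without conjugate points on $N\times S^1$ which is a product outside a compact set is isometric to a product $N'\times S^1$.
\end{corollary}

\begin{proof}
By Example \ref{ex:tube} and Theorem \ref{thm:main}, the universal cover splits. Each deck transformation agrees with a vertical translation on $E$, and hence everywhere.
\end{proof}

\begin{remark}
Green and Gulliver \cite{GG} for the plane, and Croke \cite{Croke1991} in all dimensions, proved that a compactly supported perturbation of the Euclidean metric without conjugate points is flat. Croke and Kleiner \cite{CK1998} extended this rigidity to compactly supported perturbations of simply connected products $N\times\R$. Theirs is the result closest to Theorem \ref{thm:main}. As noted at the end of \cite{Croke2014}, their volume comparison requires the perturbation to be bounded in the direction of $\R$.
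\end{remark}

\begin{remark}
Neither $n\ge3$ nor the compactness of $\partial U$ can be dropped. Take a complete rotationally symmetric plane whose curvature is nonpositive, compactly supported and not identically zero. It contains a flat half-plane $[0,\infty)\times\R$, but $\partial_t$ does not extend to a parallel field. Multiplying by a line gives a three-dimensional example with noncompact $\partial U$. For rigidity of planes under other hypotheses at infinity, see \cite{BK,Ge}.
\end{remark}

\begin{remark}
Corollary \ref{cor:circle} is the compactly supported version of the question whether the center of the fundamental group splits off in the absence of conjugate points. For closed manifolds this question is studied in \cite{BI,IK,Dibble}. We make no claim about the closed case: our construction of $J$ needs geodesics that escape.
\end{remark}

The \emph{scattering data} of a compact Riemannian manifold with boundary consist of the metric of the boundary and the map which sends an inward unit vector to the velocity with which its geodesic returns to the boundary, if it does. Adding the return times gives the \emph{lens data}. The manifold is \emph{scattering rigid} if every compact connected manifold with the same scattering data is isometric to it, by an isometry extending the given identification of the boundaries.

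\begin{theorem}\label{thm:scattering}
Let $D$ be a closed geodesic ball in a complete simply connected manifold $N$ of nonpositive curvature, with $\dim N\ge2$. Then $D\times S^1$ is scattering rigid.
\end{theorem}

\begin{remark}
Answering a question of Uhlmann, Croke \cite{Croke2014} proved this for Euclidean balls, and more generally when $N$ itself has a factor $\R$. He explicitly leaves aside general $N$, in particular hyperbolic space. The convex foliation theorem of \cite{SUV} does not apply to $D\times S^1$, which has a closed geodesic through every point and whose boundary is not strictly convex.
\end{remark}

The central step in the proof of Theorem \ref{thm:main} is the following statement: a geodesic that crosses the tube gains exactly the height it would gain in a product.

\begin{proposition}\label{prop:main}
For every $v\in\Omega$ we have $\int_{-\infty}^{\infty}(\dot b-J)(\dot\gamma_v(s))\,ds=0$.
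\end{proposition}

We prove Proposition \ref{prop:main} in \S\ref{sec:prop}, deduce Theorem \ref{thm:main} in \S\ref{sec:rest}, and prove Theorem \ref{thm:scattering} in \S\ref{sec:scat}. The method of averaging the differential of a $1$-Lipschitz function both along geodesics and over unit spheres comes from \cite{Croke1991,CK1994,BI}. In our situation there is no model metric with the same lens data to compare with. Its role is played by Lemma \ref{lem:DH}, an identity of the kind found by Duistermaat and Heckman \cite{DH}.

\section{Proof of Proposition \ref{prop:main}.}\label{sec:prop}
\subsection{Estimates for one crossing.}

Put $\beta=\sqrt{1-J^2}$ and $S=\{R\le r\le R+1\}$. The letter $C$ denotes positive constants, independent of the geodesic, which may change from line to line.

\begin{lemma}\label{lem:est}
Suppose a geodesic in $\Omega$ meets $\{r\le R\}$. Then it spends time at least $1/\beta$ in $S$, all its visits to $\{r\le R+1\}$ occur in a time interval of length at most $C/\beta$, and
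$$\int_{-\infty}^\infty|\dot b-J|\,ds\le C\beta.$$
In particular, $|b-\Theta|\le C\beta$ on $\Omega$.
\end{lemma}

\begin{proof}
Over $S$ we have $\dot b=J$, and the horizontal speed is $\beta$. This gives the first claim. Consider the segment from the first to the last point with $r=R+1$. Its length $\ell$ is at least $1/\beta$. With $d=d_{R+1}$, inequality \eqref{excess} yields
$$\frac{1-\epsilon J}{\beta}\le\int_0^\ell(1-\epsilon\dot b)\,ds\le\frac{d^2}{\ell}\le d^2\beta.$$
Thus $(1-\epsilon J)\ell\le d^2\beta$. Since $1-\epsilon J\ge\beta^2/2$, we get $\ell\le2d^2/\beta$. Outside the segment $\dot b=J$, and on it $|\dot b-J|\le(1-\epsilon\dot b)+(1-\epsilon J)$. Hence $\int|\dot b-J|\,ds\le2d^2\beta$. The last claim follows from \eqref{psi}.
\end{proof}

For a function $f$ on $\Omega$ or on $Q$, let $\overline f$ denote its integral along the whole orbit of the geodesic flow. Since the measure is invariant, Fubini's theorem gives $\int f\,\overline g=\int g\,\overline f$ for $f,g\ge0$. Replacing $g$ by $g/\overline g$, we obtain
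\begin{equation}\label{average}
\int f=\int g\,\frac{\overline f}{\overline g},\qquad\text{provided that }0<\overline g<\infty\text{ wherever }f\ne0.
\end{equation}
Here the integrand on the right is zero on orbits along which $f$ vanishes. The formula also holds for integrable $f$ of arbitrary sign.

Let $\tau=\overline\chi$. On $\{\tau>0\}$ define the \emph{mean vertical speed}
\begin{equation}\label{rho}
\rho=\frac{\overline{\chi\dot b}}{\tau}=\frac{\overline{\chi\dot\Theta}}{\tau}=J+\frac{\overline{\dot b-J}}{\tau}.
\end{equation}
The three expressions agree, because $b-\Theta$ and $\dot b-J$ are supported in the set where $\chi=1$. The first shows that $\rho$ is odd and $|\rho|\le1$. The second shows that $\rho$ is continuous and descends to $Q$. By the third, our task is to prove $\rho=J$. Lemma \ref{lem:est} gives
\begin{equation}\label{tau}
\tau\le C/\beta,\qquad 0\le\tau(1-J\rho)=\beta^2\tau-J\,\overline{(\dot b-J)}\le C\beta.
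\end{equation}

\subsection{The distribution of the integral.}

Let $\mu$ and $\nu$ be the images under $J:Q\to(-1,1)$ of the measures $\chi\,dq$ and $\rho\chi\,dq$. We will compare $\mu$ with the probability density
$$\mu_0(j)=c_n(1-j^2)^{(n-3)/2}$$
of a coordinate function on the round sphere $S^{n-1}$.

Over $S$ the metric is a product and $J=dt$, so the image of $1_S\,dq$ is a constant multiple of $\mu_0(j)\,dj$. Apply \eqref{average} with $g=1_S$, and use \eqref{tau} together with $\overline{1_S}\ge1/\beta$. We see that $\mu$ and $\nu$ have densities, denoted by the same letters, and that
\begin{equation}\label{bounds}
|\nu|\le\mu\le C\mu_0,\qquad 0\le\mu-j\nu\le C(1-j^2)^{(n-1)/2}.
\end{equation}
In particular, $V=\int_Q\chi\,dq$ is finite and positive. The density $\mu$ is even.

\begin{lemma}\label{lem:DH}
In the sense of distributions, $(\mu-j\nu)'=-(n-1)\nu$.
\end{lemma}

\begin{proof}
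Take $\varphi\in C_c^\infty(-1,1)$ and nonzero nonnegative functions $k\in C_c^\infty(0,\infty)$ and $\eta\in C_c^\infty(\R)$. Extend $\Theta$ to $\hat\Omega$ with degree $0$, and consider
$$\Phi=\eta(\Theta)\,\chi\,k(H)\,\varphi(P/H).$$
This function has compact support in $\hat\Omega$. Indeed, on its support $b$ is bounded and $\beta$ is bounded away from zero. By Lemma \ref{lem:est}, the direction of each vector in the support is therefore reached, in bounded time, from a fixed compact set of nonvertical unit vectors over $\{r=R+1\}$.

Hamiltonian vector fields preserve the symplectic volume $H^{n-1}dH\,dq\,d\Theta$, so the Poisson bracket $\{\Theta,\Phi\}$ has integral zero. We have $\{\Theta,P\}=1$ and $\{\Theta,H\}=\dot\Theta$. Moreover $\{\Theta,\chi\}=0$, since $\Theta=t$ near the support of $d\chi$. Hence
$$\{\Theta,\Phi\}=\eta(\Theta)\,\chi\left(k'(H)\varphi(J)\dot\Theta+\frac{k(H)}{H}\varphi'(J)(1-J\dot\Theta)\right).$$
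Integrate in $\Theta$ and $H$, using $\int k'H^{n-1}dH=-(n-1)\int kH^{n-2}dH$. The result is
$$\int_Q\varphi'(J)(1-J\dot\Theta)\,\chi\,dq=(n-1)\int_Q\varphi(J)\dot\Theta\,\chi\,dq.$$
By \eqref{average} with $g=\chi$, we may replace $\dot\Theta$ by $\rho$ on both sides. This is the assertion.
\end{proof}

For $0\le s<1$ put
$$A(s)=\int_s^1(\nu-s\mu)\,dj=\int_{\{J>s\}}(\rho-s)\,\chi\,dq,\qquad \kappa(s)=\int_s^1(j-s)\mu_0\,dj.$$

\begin{corollary}\label{cor:sum}
We have
$$\int_0^1\frac{A(s)-V\kappa(s)}{(1-s^2)^{n/2+1}}\,ds=0.$$
\end{corollary}

\begin{proof}
Let $w(s)=\int_s^1\nu\,dj$ and $F(s)=\int_s^1w\,dj$. By Lemma \ref{lem:DH}, the function $\mu-j\nu-(n-1)w$ is constant, and by \eqref{bounds} the constant is zero. Integration by parts gives
$$\int_s^1\mu\,dj=nF(s)+sw(s).$$
In particular $F(0)=V/(2n)$, and
$$A(s)=(1-s^2)w-nsF=-(1-s^2)^{n/2+1}\,\frac{d}{ds}\,\frac{F(s)}{(1-s^2)^{n/2}}.$$
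By \eqref{bounds}, both $F$ and $A$ are $O\bigl((1-s)^{(n+1)/2}\bigr)$ as $s\to1$. Therefore the following integral converges absolutely, and
$$\int_0^1\frac{A(s)\,ds}{(1-s^2)^{n/2+1}}=F(0)=\frac V{2n}.$$
The pair $(\mu_0,j\mu_0)$ also satisfies \eqref{bounds} and the equation of Lemma \ref{lem:DH}. The same computation thus shows that the corresponding integral of $\kappa$ equals $1/(2n)$.
\end{proof}

\subsection{An inequality and its equality case.}

We write $x_+=\max(x,0)$. Since $|db|\le1$, for $s\ge0$ the mean value of $(\dot b-s)_+$ over almost every unit sphere $S_xX$ is at most $\kappa(s)$.

\begin{lemma}\label{lem:ineq}
For $0\le s<1$ we have $\int_Q(\rho-s)_+\,\chi\,dq\le V\kappa(s)$.
\end{lemma}

\begin{proof}
Fix $\delta>0$. Let $B_L\subset\Omega$ consist of the vectors with $\tau>0$, $\beta\ge\delta$ and $\rho>s$ whose geodesics satisfy $|b|\le L$ at all points where $\chi>0$. This set is invariant under the geodesic flow. By \eqref{average} and $|b-\Theta|\le C$,
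\begin{align*}
\int_{B_L}(\rho-s)\chi\,d\lambda=\int_{B_L}(\dot b-s)\chi\,d\lambda
&\le\int_{\{|b|\le L\}}(\dot b-s)_+\,\chi\,d\lambda\\
&\le\kappa(s)\int_{\{|b|\le L\}}\chi\,d\lambda\ \le\ 2(L+C)\,V\kappa(s).
\end{align*}
By Lemma \ref{lem:est}, there is a constant $C_\delta$ such that $B_L$ contains every vector with $\chi>0$, $\beta\ge\delta$, $\rho>s$ and $|\Theta|\le L-C_\delta$. The left-hand side is therefore at least
$$2(L-C_\delta)\int_{\{\beta\ge\delta\}}(\rho-s)_+\,\chi\,dq.$$
Divide by $2L$, let $L\to\infty$, and then let $\delta\to0$.
\end{proof}

We now have
$$A(s)=\int_{\{J>s\}}(\rho-s)\chi\,dq\ \le\ \int_Q(\rho-s)_+\,\chi\,dq\ \le\ V\kappa(s).$$
All three terms are continuous in $s$. By Corollary \ref{cor:sum}, both inequalities are equalities for every $s\in[0,1)$.

The first equality and the continuity of $\rho$ show that, on $\{\chi>0\}$, we have $\rho\ge s$ where $J>s$ and $\rho\le s$ where $J<s$. Thus $\rho=J$ where $J>0$, and $\rho\le0$ where $J=0$. Since $\rho$ and $J$ are odd and constant along geodesics, $\rho=J$ on $\{\tau>0\}$. Along a geodesic with $\tau=0$ we have $\dot b=J$ identically. In view of \eqref{rho}, Proposition \ref{prop:main} follows. \qed

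\medskip
The second equality now reads $\int_Q(J-s)_+\,\chi\,dq=V\kappa(s)$. Integrating in $s$ and using that $\mu$ is even, we obtain
\begin{equation}\label{moment}
\int_QJ^2\chi\,dq=V\int_{-1}^1j^2\mu_0\,dj=\frac Vn.
\end{equation}

\section{Completion of the proof of Theorem \ref{thm:main}.}\label{sec:rest}

Put $f=\dot b-J$ and $\psi=b-\Theta_-$, so that $\dot\psi=f$ and $|\psi|\le C\beta$. We must show that $f=0$. An estimate of its mean over the tube would not be enough, since the metric need not be periodic.

A geodesic through a point of $\{r>d_0\}$ has $f=0$ on its whole past or on its whole future. By Proposition \ref{prop:main}, in both cases $\psi=0$ at that point. Hence $\Theta=\Theta_-$, and both $\psi$ and $f$ vanish wherever $\chi\ne1$.

Choose a smooth function $\phi\ge0$ which is supported in $(-2,2)$ and equal to $1$ on $[-1,1]$, and let $\phi_L(x)=\phi(x/L)$, where $L\ge\sup|\psi|$. We integrate the identity
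$$f^2=\left(\dot b^2-\tfrac1n\right)-\left(J^2-\tfrac1n\right)-2J\dot\psi$$
against the finite measure $\phi_L(b)\chi\,d\lambda$, and consider the three terms in turn.

The first term has nonpositive integral. Indeed, $\Omega$ has full measure, and the mean of $\dot b^2$ over almost every unit sphere is $|db|^2/n\le1/n$.

In the second term we may replace $\phi_L(b)$ by $\phi_L(b)-\phi_L(\Theta)$, because \eqref{moment} gives $\int(J^2-\frac1n)\phi_L(\Theta)\chi\,d\lambda=0$. This difference is at most $C|\psi|/L$ in absolute value, and vanishes for $|\Theta|>3L$.

For the third term, note that the derivative of $\phi_L(b)J\psi$ along the flow is integrable and has integral zero along every geodesic. By \eqref{average},
$$\int J\dot\psi\,\phi_L(b)\,d\lambda=-\int J\psi\,\phi_L'(b)\,\dot b\,d\lambda.$$

Altogether, with $C$ independent of $L$,
\begin{equation}\label{cutoff}
\int_{\{|b|\le L\}}f^2\,d\lambda\le\frac CL\int_{\{|\Theta|\le3L\}}|\psi|\,\chi\,d\lambda.
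\end{equation}
The set $\{|\Theta|\le3L\}$ has measure $6LV$ with respect to $\chi\,d\lambda$, and $\psi$ is bounded. So the right-hand side is bounded, and $f\in L^2(\lambda)$.

The Cauchy--Schwarz inequality along a geodesic gives $\psi^2\le\tau\,\overline{f^2}$. Since $|\psi|\le C\beta$ and $\tau\le C/\beta$, it follows that $\psi^4\le C\,\overline{f^2}/\tau$ on $\{\tau>0\}$. By \eqref{average},
$$\int\psi^4\chi\,d\lambda\le C\int f^2\,d\lambda<\infty.$$
By H\"older's inequality, the right-hand side of \eqref{cutoff} is now $O(L^{-1/4})$. Letting $L\to\infty$, we conclude that $f=0$ almost everywhere.

Thus $b$ is affine along almost every geodesic, and by continuity along every geodesic. For $p\in E^\circ$ this gives $b(\exp_pw)=t(p)+dt(w)$. As $p$ is a pole, $b$ is smooth. Its Hessian vanishes, so $\nabla b$ is a parallel unit vector field extending $\partial_t$. The flow of this field gives an isometry $N'\times\R\to X$, where $N'=b^{-1}(0)$.

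Finally, the unit vectors tangent to $N'$ lie in $\Omega$ by Proposition \ref{prop:full}, and have $\beta=1$. By Lemma \ref{lem:est}, every point of $N'\setminus U$ is within a fixed distance of $\partial U$. The closure of $N'\setminus U$ is therefore compact. \qed

\section{Proof of Theorem \ref{thm:scattering}.}\label{sec:scat}
\subsection{Invisible replacements.}

Let $N$ be complete, simply connected and without conjugate points, with $\dim N\ge2$. Let $D\subset N$ be a compact smooth domain with connected complement, and put $W=(N\setminus D)\times S^1$.

Suppose that a smooth connected complete Riemannian manifold $M$ is obtained from $N\times S^1$ by replacing $D\times S^1$ with some compact manifold $M_1$. We call the replacement \emph{invisible} if, for every unit vector over $W$, the corresponding geodesics of $M$ and of $N\times S^1$ coincide at all times at which one of them lies in $W$. Nothing is assumed about the topology of $M_1$ or about the geodesics trapped in it.

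\begin{proposition}\label{prop:invisible}
If the replacement is invisible, the product structure of $W$ extends to an isometric splitting $M=N'\times S^1$. The manifold $N'$ has no conjugate points, and there is a diffeomorphism $N\to N'$ which is the identity on $N\setminus D$ and preserves the distances between points of $N\setminus D$.
\end{proposition}

\begin{proof}
Let $X$ be the universal cover of $M$, and let $\tilde W\subset X$ be the preimage of $W$. Lift the two exponential maps at a point of $W$ to $N\times\R$ and to $X$. The first lift is a diffeomorphism. Composing its inverse with the second, we obtain a surjective smooth map $\Psi:N\times\R\to X$.

By invisibility, $\Psi^{-1}(\tilde W)=(N\setminus D)\times\R$, and on this set $\Psi$ covers the standard projection to $W$. Hence $\tilde W=(N\setminus D)\times(\R/G)$, where $G$ is a subgroup of the deck group of $\R\to S^1$.

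The restriction of $\Psi$ to $N\times\{0\}$ is proper. If $G$ were nontrivial, a vertical circle in $\tilde W$ would meet this restriction transversally in exactly one point. This is impossible, since the circle is contractible in $X$ and the intersection number modulo $2$ is a homotopy invariant. Thus $G$ is trivial, and the closure of $\tilde W$ is a product exterior.

Now take any $p\in\tilde W$. The exponential maps at $p$ of $X$ and of $N\times\R$ take values in $\tilde W$ on the same connected set of vectors. On this set they differ by a deck translation, which is locally constant and is trivial at the origin. So they coincide there. It follows that $p$ is joined to each point of $\tilde W$ by exactly one geodesic of $X$, and that its length is the same as in $N\times\R$. Every geodesic from $p$ lies in $\tilde W$ at all sufficiently large times, so $p$ is a pole.

Theorem \ref{thm:main} gives $X=N'\times\R$. The deck transformations are vertical translations on $\tilde W$, and hence on $X$. Therefore $M=N'\times S^1$. By Propositions \ref{prop:escape} and \ref{prop:full}, both ends of every geodesic of $N'$ lie in $N\setminus D$. All these geodesics are thus minimizing, and $N'$ has no conjugate points. For $y\in N\setminus D$, the map $\exp_y^{N'}\circ(\exp_y^N)^{-1}$ is the required diffeomorphism.
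\end{proof}

\subsection{Balls in Hadamard manifolds.}

We use two known results. Recall that a compact manifold is \emph{simple} if it is simply connected, has strictly convex boundary, and has no conjugate points.

\begin{enumerate}
\item[(A)] Let $D\subset N$ be as in Theorem \ref{thm:scattering}, and let $M_1$ have the scattering data of $D\times S^1$. Then it has the same lens data, and gluing $M_1$ to $(N\setminus D)\times S^1$ gives a smooth Riemannian manifold. This is \cite[Lemma 2.1 and the paragraph preceding Lemma 2.3]{Croke2014}, extended to nonpositive curvature in \S3 of that paper (numbering of the arXiv version).
\item[(B)] Suppose two simple metrics on a compact manifold of dimension at least two define the same distances between boundary points, and one of them has nonpositive curvature. Then they are isometric by a diffeomorphism fixing the boundary. See \cite{PU} for dimension two and \cite[\S1]{SUV} for higher dimensions.
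\end{enumerate}

Let $M_1$ have the scattering data of $D\times S^1$, and perform the gluing in (A). The replacement is invisible. For geodesics that cross the boundary transversally this follows from the equality of the lens data, and for tangent geodesics it follows by continuity, since $\partial D$ is strictly convex.

By Proposition \ref{prop:invisible}, $M_1=D'\times S^1$, where $D'\subset N'$ has no conjugate points and is diffeomorphic to $D$ relative to the boundary. The metrics of $N$ and $N'$ agree outside these domains, so $\partial D'$ is strictly convex and $D'$ is simple. A geodesic leaving either domain never returns, because this is true for the ball $D$. The intrinsic distances of $D$ and $D'$ are therefore the restrictions of those of $N$ and $N'$, and they agree on pairs of boundary points.

By (B), $D'$ is isometric to $D$ relative to the boundary. Hence $M_1$ is isometric to $D\times S^1$ relative to the boundary, and Theorem \ref{thm:scattering} is proved. \qed

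\begin{thebibliography}{99}
\bibitem{BI} D. Burago, S. Ivanov, \emph{Riemannian tori without conjugate points are flat}, Geom. Funct. Anal. 4 (1994), 259--269.
\bibitem{BK} K. Burns, G. Knieper, \emph{Rigidity of surfaces with no conjugate points}, J. Differential Geom. 34 (1991), 623--650.
\bibitem{Croke1991} C. Croke, \emph{Rigidity and the distance between boundary points}, J. Differential Geom. 33 (1991), 445--464.
\bibitem{Croke2014} C. Croke, \emph{Scattering rigidity with trapped geodesics}, Ergodic Theory Dynam. Systems 34 (2014), 826--836; arXiv:1103.5511.
\bibitem{CK1994} C. Croke, B. Kleiner, \emph{Conjugacy and rigidity for manifolds with a parallel vector field}, J. Differential Geom. 39 (1994), 659--680.
\bibitem{CK1998} C. Croke, B. Kleiner, \emph{A rigidity theorem for simply connected manifolds without conjugate points}, Ergodic Theory Dynam. Systems 18 (1998), 807--812.
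\bibitem{Dibble} J. Dibble, \emph{Central splitting of manifolds with no conjugate points}, Pacific J. Math. 306 (2020), 95--114.
\bibitem{DH} J. J. Duistermaat, G. J. Heckman, \emph{On the variation in the cohomology of the symplectic form of the reduced phase space}, Invent. Math. 69 (1982), 259--268.
\bibitem{Ge} J. Ge, \emph{The Burns--Knieper conjecture}, arXiv:2612.18642.
\bibitem{GG} L. Green, R. Gulliver, \emph{Planes without conjugate points}, J. Differential Geom. 22 (1985), 43--47.
\bibitem{IK} S. Ivanov, V. Kapovitch, \emph{Manifolds without conjugate points and their fundamental groups}, J. Differential Geom. 96 (2014), 223--240.
\bibitem{PU} L. Pestov, G. Uhlmann, \emph{Two dimensional compact simple Riemannian manifolds are boundary distance rigid}, Ann. of Math. 161 (2005), 1093--1110.
\bibitem{SUV} P. Stefanov, G. Uhlmann, A. Vasy, \emph{Local and global boundary rigidity and the geodesic X-ray transform in the normal gauge}, Ann. of Math. 194 (2021), 1--95.
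\end{thebibliography}

\end{document}
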